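\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Complex Lefschetz operators on nonrational polytopes]
{Hard Lefschetz theorem and Hodge-Riemann relations for complex Lefschetz operators on nonrational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Hard Lefschetz theorem for the intersection cohomology of an $n$-dimensional polytope to complex valued piecewise linear functions. Suppose that the wall-crossing numbers of $l_\nu$ lie in a sector of angle $\theta_\nu$. We prove that $l_1\cdots l_{n-2k}:IH^{2k}\to IH^{2n-2k}$ is an isomorphism as soon as $\sum\theta_\nu<2\pi/(k+2)$. This constant is optimal for all $n\geq 2k+2$. The theorem is deduced from a Hermitian extension of the Hodge-Riemann relations, which holds up to the same angle.
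\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a convex polytope of dimension $n$, rational or not, and let $\Phi$ be its normal fan. The intersection cohomology $IH(\Phi)$ was constructed in \cite{BBFK} and \cite{BrLu1} in order to study Stanley's generalized $h$-vector \cite{S}. Every piecewise linear function $l$ on $\Phi$ acts on it by an operator of degree $2$. Karu \cite{Ka} proved that for a strictly convex $l$ the map
$$l^{n-2k}:IH^{2k}(\Phi)\to IH^{2n-2k}(\Phi)$$
is an isomorphism. Bressler and Lunts \cite{BrLu2} strengthened this result by establishing the Hodge-Riemann relations for a canonical pairing $(\cdot,\cdot)$.

Cattani \cite{Ca} showed that in both theorems the power of $l$ can be replaced by a product of different strictly convex functions. For simple polytopes and for K\"ahler manifolds see \cite{McM}, \cite{Ti} and \cite{DN}. More recent work, such as \cite{HX} and \cite{AHL}, treats classes on the boundary of the ample cone. In all these results the operators are real.

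Here we allow $l$ to be complex valued. To each wall of $\Phi$ such a function assigns a complex number, the jump of its derivative across the wall. (For the support function of $Q$ these numbers are the lengths of the edges.) We call $l$ \emph{sectorial} if the numbers lie in an open half-plane bounded by a line through $0$. In this case $\theta(l)\in[0,\pi)$ denotes the angle of the smallest sector with vertex $0$ which contains them. Thus $\theta(l)=0$ means that $l$ is a nonzero multiple of a strictly convex function.

By continuity the Hard Lefschetz theorem holds in some complex neighbourhood of the cone of strictly convex functions. It turns out to hold up to an explicit angle which does not depend on the fan.

\begin{thm}\label{HL} (HL) Let $\Phi$ be a projective fan of dimension $n$ and let $0\leq 2k<n$. Let $l_1,\dots,l_r$ be sectorial functions on $\Phi$ and let $s_1,\dots,s_r$ be positive integers with sum $n-2k$. If
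$$\sum_{\nu=1}^r(k+s_\nu+1)\,\theta(l_\nu)<2\pi,$$
then
$$l_1^{s_1}\cdots l_r^{s_r}:IH^{2k}(\Phi)_\bbC\to IH^{2n-2k}(\Phi)_\bbC$$
is an isomorphism. In particular:

a) $l_1\cdots l_{n-2k}$ is an isomorphism if $\sum\theta(l_\nu)<2\pi/(k+2)$;

b) $l^{n-2k}$ is an isomorphism for all $k$ if $\theta(l)<2\pi/(n+1)$.
\end{thm}

When all angles vanish this is the theorem of Karu and Cattani. Behind it stands the following positivity statement. Given strictly convex functions $a,c_1,\dots,c_{n-2k-1}$ and $\omega=c_1\cdots c_{n-2k-1}$, we write $(a\omega)^{-1}:IH^{2n-2k}\to IH^{2k}$ for the inverse of the Lefschetz isomorphism.

\begin{thm}\label{HR} (HR) Let $\Phi$, $k$, $\omega$ be as above. Let $l=a+e^{i\theta}b$, where $a$ and $b$ are strictly convex and $0\leq\theta<2\pi/(k+2)$. Then every nonzero $\varphi\in IH^{2n-2k}(\Phi)_\bbC$ with $l\varphi=0$ satisfies
$$(-1)^k\bigl(\varphi,\ (a\omega)^{-1}\bar\varphi+(b\omega)^{-1}\bar\varphi\bigr)>0.$$
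\end{thm}

If $\theta=0$ and $a=b=c_1=\dots=c_{n-2k-1}$, then $\varphi=a^{n-2k}x$ with a primitive $x$, and we get the relation $(-1)^k(x,a^{n-2k}\bar x)>0$ of \cite{BrLu2}.

One might hope that it is enough for the real part of $l$ to be strictly convex. This is false, and the angle $2\pi/(k+2)$ is the true limit.

\begin{thm}\label{sharp} Let $\delta>0$.

a) For every $k\geq0$ and $n\geq 2k+2$ there exist a simplicial projective fan of dimension $n$ and sectorial functions $l_1,\dots,l_{n-2k}$ with $\sum\theta(l_\nu)<2\pi/(k+2)+\delta$ whose product is not injective on $IH^{2k}_\bbC$. If $k\geq1$, then all of them except $l_1$ can be taken strictly convex.

b) For every $k\geq2$ and $n\geq 2k+1$ there exist a simplicial projective fan of dimension $n$ and a sectorial function $l$ with $\theta(l)<2\pi/(k+1)+\delta$ such that $l^{n-2k}$ is not injective on $IH^{2k}_\bbC$.
\end{thm}

So for $n\geq 2k+2$ the constant in Theorem \ref{HL} a) cannot be increased. The same is true of Theorem \ref{HR} when $k\geq 1$ (Remark \ref{HRsharp}). For $n=2k+1$ the constant is optimal for K\"ahler manifolds (Example \ref{flag}), while for fans with $k\geq2$ we only locate the best constant between $2\pi/(k+2)$ and $2\pi/(k+1)$. We also do not determine the best constant in Theorem \ref{HL} b). For $n\geq5$ it lies between $2\pi/(n+1)$ and $2\pi/\lceil n/2\rceil$, which leaves a factor of about two.

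The proofs take the real mixed relations of \cite{Ca} as their input. The new step is Lemma \ref{key}, an inequality which links the Hodge-Riemann forms in consecutive degrees. The angle $2\pi/(k+2)$ is familiar from Schoenberg's theorem \cite{Sch} on the zeros of polynomials of degree $k+1$ with log-concave coefficients. A relation between total positivity and the Hodge-Riemann relations, for algebras with two generators, was found in \cite{MMS}. Neither result is used below. We do borrow two known devices: the tensor product with $\bbR[\xi]/(\xi^s)$, which turns a power of an operator into a single operator (see \cite{HMMNWW}), and the use of Bochner's tube theorem to show that zero-free regions are convex.

The paper is arranged as follows. Section 2 introduces sectorial functions. In section 3 we collect what is needed from the real theory and restate Theorems \ref{HL} and \ref{HR} for Lefschetz modules. Section 4 contains the simplicial examples which prove Theorem \ref{sharp}. Section 5 gives some consequences of the main theorems. The (HR) theorem is proved in section 6 and the (HL) theorem in section 7.

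\section{Preliminaries on sectorial functions}

Let $\Phi$ be a complete fan in $V\simeq\bbR^n$. A \emph{wall} is a cone $\rho\in\Phi$ of dimension $n-1$. It is a common facet of two cones $\sigma,\sigma'$ of dimension $n$. Fix a real linear function $f_\rho$ which vanishes on $\rho$ and is positive inside $\sigma'$. For a piecewise linear function $l:V\to\bbC$ with linear pieces $l_\sigma$ define the \emph{wall number} $c_\rho(l)\in\bbC$ by
$$l_{\sigma'}-l_\sigma=c_\rho(l)f_\rho.$$
Other choices multiply $c_\rho$ by a positive constant. A real function $l$ is strictly convex if and only if all its wall numbers are positive. The fan is \emph{projective} if such a function exists.

\begin{defn} A function $l$ is \emph{sectorial} if for some $\alpha\in\bbR$ and $0\leq\theta<\pi$ all its wall numbers belong to
$$\{te^{i\psi}\mid t>0,\ \alpha\leq\psi\leq\alpha+\theta\}.$$
The least such $\theta$ is denoted by $\theta(l)$.
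\end{defn}

\begin{lemma}\label{decomp} Let $0<\theta<\pi$. A function $l$ is sectorial with $\theta(l)<\theta$ if and only if $l=z(a+e^{i\theta}b)$ with $z\in\bbC^*$ and strictly convex $a$, $b$.
\end{lemma}

\begin{proof} Since $1,e^{i\theta}$ is a basis of $\bbC$ over $\bbR$, for each $z\neq 0$ there are unique real piecewise linear $a,b$ with $z^{-1}l=a+e^{i\theta}b$. They are strictly convex exactly when all wall numbers of $z^{-1}l$ lie in the open sector spanned by $1$ and $e^{i\theta}$. There are finitely many walls, so the lemma follows.
\end{proof}

\begin{example}\label{simplices} Let $\Sigma_m$ be the normal fan of an $m$-simplex, i.e.\ the fan of $\bbP^m$. On a product of such fans of positive dimensions let $x_\nu$ be a strictly convex function on the $\nu$-th factor. The wall numbers of $\sum t_\nu x_\nu$ are positive multiples of the $t_\nu$.
\end{example}

\section{Review of some results from [Ka], [BrLu2] and [Ca]}

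\subsection{Lefschetz modules} We use the terminology of \cite{AHL}.

\begin{defn} Let $\cK$ be a nonempty open convex cone in a finite dimensional real vector space $E$. A \emph{Lefschetz module of degree $n$} over $\cK$ consists of a finite dimensional graded real vector space $M=\bigoplus_{j=0}^nM^j$, a nondegenerate symmetric pairing $(\cdot,\cdot)$ with $(M^j,M^{j'})=0$ for $j+j'\neq n$, and a linear action of $E$ by commuting self-adjoint operators of degree $1$. For all $c\in\cK$ and $2j\leq n$ one requires:

1) $c^{n-2j}:M^j\to M^{n-j}$ is an isomorphism;

2) $(-1)^j(x,c^{n-2j}x)>0$ if $0\neq x\in M^j$ and $c^{n-2j+1}x=0$.
\end{defn}

Recall that $IH(\Phi)=\Gamma(\cL_\Phi)/A^+\Gamma(\cL_\Phi)$, where $\cL_\Phi$ is the minimal sheaf and $A^+$ is the ideal of polynomials on $V$ which vanish at the origin. For a nonsimplicial fan we need to know only the following about it.

\begin{thm}[\cite{Ka}, \cite{BrLu2}]\label{KBL} Let $\Phi$ be a projective fan of dimension $n$. The spaces $M^j=IH^{2j}(\Phi)$ with the canonical pairing form a Lefschetz module of degree $n$ over the cone of strictly convex piecewise linear functions.
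\end{thm}

The next theorem rests on the descent lemma of Cattani, Kaplan and Schmid \cite{CKS}.

\begin{thm}[\cite{Ca}]\label{mixed} Let $M$ be a Lefschetz module of degree $n$ over $\cK$. Let $0\leq 2j\leq n$ and $c_0,\dots,c_{n-2j}\in\cK$. Put $\Omega=c_1\cdots c_{n-2j}$. Then

a) $\Omega:M^j\to M^{n-j}$ is an isomorphism;

b) $(-1)^j(x,\Omega x)>0$ if $0\neq x\in M^j$ and $c_0\Omega x=0$.
\end{thm}

\subsection{Two operations} Both parts of the following lemma are well known.

\begin{lemma}\label{ops} Let $M$ be a Lefschetz module of degree $n$ over $\cK$.

a) Let $\omega$ be a product of $m\leq n$ elements of $\cK$. Then $N=M/\Ker\omega$ with the pairing $(x,\omega y)$ is a Lefschetz module of degree $n-m$ over $\cK$, and $N^j=M^j$ for $2j\leq n-m$.

b) Let $s\geq1$. Then $M\otimes\bbR[\xi]/(\xi^s)$, with $\deg\xi=1$ and the pairing $(x\xi^p,y\xi^q)=\delta_{p+q,s-1}(x,y)$, is a Lefschetz module of degree $n+s-1$ over $\{c+t\xi\mid c\in\cK,\ t>0\}$.
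\end{lemma}

\begin{proof} a) The pairing on $N$ is nondegenerate, so $\dim N^j=\dim N^{n-m-j}$. Now apply Theorem \ref{mixed} to $\Omega=\omega c^{n-m-2j}$ and $c_0=c$.

b) Fix $c\in\cK$. Then $M$ is an orthogonal sum of cyclic $\bbR[c]$-modules generated by primitive vectors. A summand generated in degree $j$ is the cohomology of $\bbP^{n-2j}$, shifted by $j$, with the pairing multiplied by $(-1)^j$. So the assertion reduces to the classical one for $\bbP^{n-2j}\times\bbP^{s-1}$, as in \cite[Theorem 10.8]{BrLu2}.
\end{proof}

\subsection{The main theorems for Lefschetz modules} Let $M$ be a Lefschetz module of degree $n$ over $\cK$ and let $0\leq2k<n$. We extend the pairing bilinearly to $M_\bbC$ and put
$$\langle x,y\rangle=(x,\bar y).$$
This form is Hermitian, and the elements of $\cK$ are self-adjoint for it.

\begin{thm}\label{HRM} (HR) Let $a,b\in\cK$, let $\omega$ be a product of $n-2k-1$ elements of $\cK$, and let $0\leq\theta<2\pi/(k+2)$. If $0\neq\varphi\in M_\bbC^{n-k}$ and $(a+e^{i\theta}b)\varphi=0$, then
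$$(-1)^k\bigl\langle\varphi,\ (a\omega)^{-1}\varphi+(b\omega)^{-1}\varphi\bigr\rangle>0.$$
\end{thm}

\begin{thm}\label{HLM} (HL) Let $a_\nu,b_\nu\in\cK$ and $\theta_\nu\in\bbR$ for $\nu=1,\dots,r$. Let $s_1,\dots,s_r$ be positive integers with sum $n-2k$. If $\sum(k+s_\nu+1)|\theta_\nu|<2\pi$, then
$$\prod_{\nu=1}^r(a_\nu+e^{i\theta_\nu}b_\nu)^{s_\nu}:M_\bbC^k\to M_\bbC^{n-k}$$
is an isomorphism.
\end{thm}

By Theorem \ref{KBL}, Theorem \ref{HR} is a special case of Theorem \ref{HRM}. To deduce Theorem \ref{HL} from Theorem \ref{HLM}, choose $\theta_\nu$ slightly larger than $\theta(l_\nu)$ and apply Lemma \ref{decomp}.

\section{The ``smooth'' case: optimality of the angle}

In this section we prove Theorem \ref{sharp}. All fans are simplicial, so $IH$ is the Stanley-Reisner ring modulo the linear functions. Degrees are counted as in section 3, i.e.\ a piecewise linear function has degree $1$.

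\subsection{Products of two simplices} Put
$$R_{m,m'}=\bbC[x,y]/(x^{m+1},y^{m'+1})=IH(\Sigma_m\times\Sigma_{m'})_\bbC.$$

\begin{lemma}\label{root} Let $m\geq1$, $t_2\neq0$ and $t_1=e^{2\pi i/(m+1)}t_2$. Then $(x+t_1y)(x+t_2y)$ kills a nonzero element of degree $m-1$ in $R_{m,m}$.
\end{lemma}

\begin{proof} The two linear forms are distinct factors of $x^{m+1}-(-t_2y)^{m+1}$. Take the product of the remaining $m-1$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} a)] Write $2\pi/(k+2)=\psi_1+\psi_2$ with $\psi_1,\psi_2\in[0,\pi)$, taking $\psi_2=0$ if $k\geq1$. On $\Sigma_{k+1}\times\Sigma_{n-k-1}$ put
$$l_1=x+ty,\qquad l_2=x+e^{-i\psi_2}y,\qquad l_3=\dots=l_{n-2k}=\epsilon x+y.$$
Let $D(t,\epsilon)$ be the determinant, in the monomial bases, of their product from degree $k$ to degree $n-k$. Multiplication by $y^{n-2k-2}$ identifies the part of degree $k+2$ of $R_{k+1,k+1}$ with the part of degree $n-k$ of $R_{k+1,n-k-1}$. So $D(t,0)$ is the determinant of $l_1l_2$ on the part of degree $k$ of $R_{k+1,k+1}$. By Lemma \ref{root}, $D(e^{i\psi_1},0)=0$. On the other hand $D(0,0)\neq0$, because no nonzero combination of $x^{k+2}$ and $y^{k+2}$ is divisible by $xl_2$.

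By Hurwitz's theorem $D(\cdot,\epsilon)$ has, for small $\epsilon>0$, a zero $t$ as close to $e^{i\psi_1}$ as we wish. By Example \ref{simplices} the sum of the angles $\theta(l_\nu)$ is then $|\arg t|+\psi_2$.
\end{proof}

\subsection{A projective line bundle}

\begin{proof}[Proof of Theorem \ref{sharp} b)] First let $n=2k+1$. Take a basis $e_1,\dots,e_k$, $f_1,\dots,f_k$, $g$ of $V$ and put $e_0=g-\sum_{j\geq1} e_j$, $f_0=g-\sum_{j\geq1} f_j$. Let $\Phi$ be the fan with the rays $e_0,\dots,e_k,f_0,\dots,f_k,\pm g$ whose maximal cones are obtained by omitting one $e_j$, one $f_j$ and one of $\pm g$. This is the fan of a $\bbP^1$-bundle over $\bbP^k\times\bbP^k$. Let $x,y,\xi$ be the piecewise linear functions which equal $1$ at $e_0,f_0,-g$ respectively and vanish on the other rays. Then
$$IH(\Phi)_\bbC=R_{k,k}[\xi]/\bigl(\xi(\xi-x-y)\bigr).$$

Let $c>0$, $l_0=x+ty$ and $l=l_0+c\xi$. The linear relations among the rays of adjacent maximal cones are
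$$g+(-g)=0,\qquad \sum_{j\geq0}e_j-g=0,\qquad \sum_{j\geq0}e_j+(-g)=0,$$
and the same with $f_j$ in place of $e_j$. So the wall numbers of $l$ are positive multiples of
$$c,\quad 1,\quad 1+c,\quad t,\quad t+c.$$
Taking $t=1$ shows that $\Phi$ is projective.

Now put $\zeta=e^{2\pi i/(k+1)}$ and $t=\zeta c/(1+c-\zeta)$, so that $t=\zeta\,(t+c)/(1+c)$. Let $l_0'=l_0+c(x+y)=(1+c)x+(t+c)y$. By Lemma \ref{root} there is a nonzero $v\in R_{k,k}$ of degree $k-1$ with $l_0l_0'v=0$. The element $u=(c\xi-l_0')v$ of degree $k$ is nonzero, because $1,\xi$ is a basis of $IH(\Phi)_\bbC$ over $R_{k,k}$. We have
$$lu=c^2\xi(\xi-x-y)v-l_0l_0'v=0.$$
As $c\to\infty$ we have $t\to\zeta$ and $\arg(t+c)\to0$. Since $k\geq2$, the function $l$ is sectorial for large $c$, and $\theta(l)\to2\pi/(k+1)$.

If $s=n-2k>1$, take the fan $\Phi\times\Sigma_{s-1}$ and the function $l+\eta$, where $\eta$ is strictly convex on $\Sigma_{s-1}$. Its angle is again $\theta(l)$, and $(l+\eta)^su=\eta^su=0$.
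\end{proof}

\section{Some applications and generalizations}

\subsection{Real Lefschetz operators} Two Lefschetz isomorphisms $a\omega$ and $b\omega$ differ by a real operator
$$T=(b\omega)^{-1}(a\omega):IH^{2k}(\Phi)\to IH^{2k}(\Phi).$$
The real Hard Lefschetz theorem, applied to $a+tb$ with $t\geq0$, says that $T$ has no eigenvalues in $(-\infty,0]$. Theorem \ref{HL} excludes a whole sector.

\begin{cor} Let $\Phi,k,a,b,\omega$ be as in Theorem \ref{HR} and let $k\geq1$. Then every eigenvalue $\tau$ of $T$ satisfies
$$|\arg\tau|<\frac{k\pi}{k+2}.$$
If $k\leq2$, then all coefficients of the polynomial $\det\bigl((a+tb)\omega\bigr)$ in $t$ are nonzero and have the same sign.
\end{cor}

\begin{proof} Since $T$ is real and invertible, we may assume that $-\tau=|\tau|e^{i\theta}$ with $\theta=\pi-|\arg\tau|$. If $|\arg\tau|\geq k\pi/(k+2)$, then $\theta\leq2\pi/(k+2)$. So $a-\tau b$ is either strictly convex or, by Lemma \ref{decomp}, sectorial with angle less than $2\pi/(k+2)$. This contradicts Theorem \ref{HL}.

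For $k\leq2$ we get $\re\tau>0$. Hence $\det(T+t)$ is a product of linear and quadratic polynomials with positive coefficients.
\end{proof}

\subsection{Other Lefschetz modules} Theorems \ref{HRM} and \ref{HLM} apply to the ring $\bigoplus_jH^{j,j}(X,\bbR)$ of a compact K\"ahler manifold, to Chow rings of matroids, and to the other examples listed in \cite{AHL}. In this generality the angle is optimal for $n=2k+1$ as well.

\begin{example}\label{flag} Let $X\subset\bbP^{k+1}\times\bbP^{k+1}$ be a smooth divisor of class $x+y$, where $k\geq1$. By the Lefschetz hyperplane theorem $H^{2k}(X,\bbC)$ is the part of degree $k$ of $R_{k+1,k+1}$, and the Gysin map is injective on $H^{2k+2}(X,\bbC)$. By Lemma \ref{root} the class $x+e^{2\pi i/(k+2)}y$ is not injective on $H^{2k}(X,\bbC)$. Up to a scalar this class has the form $a+e^{i\theta}b$ with K\"ahler classes $a,b$, for every $\theta$ strictly between $2\pi/(k+2)$ and $\pi$.
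\end{example}

\section{Proof of the Hodge-Riemann theorem}

We prove Theorem \ref{HRM}. Put $\tau=-e^{i\theta}$, so that $|\tau|=1$ and $a\varphi=\tau b\varphi$.

\subsection{Notation} For $0\leq j\leq k$ put $\omega_j=(ab)^{k-j}\omega$. This is a product of $n-2j-1$ elements of $\cK$. Consider the Hermitian forms
$$A_j(x,y)=(-1)^j\langle a\omega_jx,y\rangle,\qquad B_j(x,y)=(-1)^j\langle b\omega_jx,y\rangle$$
on $M^j_\bbC$. We abbreviate $A_j(x,x)$ to $A_j(x)$, and likewise for $B_j$. Theorem \ref{mixed} b) gives
\begin{equation}\label{pos}
\begin{array}{l}
A_j\text{ is positive definite on }\Ker(ab\omega_j)\text{ and on }\Ker(a^2\omega_j),\\[2pt]
B_j\text{ is positive definite on }\Ker(ab\omega_j)\text{ and on }\Ker(b^2\omega_j),
\end{array}
\end{equation}
where the kernels are taken in $M^j_\bbC$. For $j\geq1$ we have $ab\omega_j=\omega_{j-1}$, so
\begin{equation}\label{shift}
A_j(by)=-B_{j-1}(y),\qquad B_j(ay)=-A_{j-1}(y)\qquad(y\in M_\bbC^{j-1}).
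\end{equation}

Put $\varphi_j=b^{k-j}\varphi\in M_\bbC^{n-j}$ for $-1\leq j\leq k$. Then $\varphi_{-1}=0$, and for $j\geq 0$
$$a\varphi_j=\tau\varphi_{j-1},\qquad b\varphi_j=\varphi_{j-1}.$$
So the antilinear functionals $f_j(x)=(-1)^j\langle\varphi_j,x\rangle$ on $M^j_\bbC$ satisfy
\begin{equation}\label{f}
f_j(ay)=-\tau f_{j-1}(y),\qquad f_j(by)=-f_{j-1}(y).
\end{equation}
By Theorem \ref{mixed} a) there are unique $u_j,v_j\in M^j_\bbC$ with
$$a\omega_ju_j=\tau\varphi_j,\qquad b\omega_jv_j=\varphi_j.$$
In other words,
\begin{equation}\label{rep}
A_j(u_j,x)=\tau f_j(x),\qquad B_j(v_j,x)=f_j(x).
\end{equation}
Define real numbers
$$p_j=A_j(u_j)=\tau f_j(u_j),\qquad q_j=B_j(v_j)=f_j(v_j),$$
$$X_j=p_j+q_j,\qquad Y_j=X_j+X_{j-1}.$$
All vectors, forms and numbers with index $-1$ are zero. Since $|\tau|=1$, the expression in Theorem \ref{HRM} equals $X_k$. So we must show that $X_k>0$.

Note that $\tau f_j(v_j-u_j)=\tau q_j-p_j=-(p_j+e^{i\theta}q_j)$. Multiplying by $e^{-i\theta/2}$ and taking the real part we get
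\begin{equation}\label{cos}
|f_j(v_j-u_j)|\geq\cos(\theta/2)\,|X_j|.
\end{equation}

\subsection{Comparison of consecutive degrees}

\begin{lemma}\label{z} For $0\leq j\leq k$ the vectors
$$z_j=u_j-\tau bv_{j-1},\qquad z_j'=v_j-au_{j-1},\qquad w_j=v_j-u_j$$
belong to $\Ker(ab\omega_j)$. Moreover
$$A_j(z_j)=p_j+q_{j-1},\qquad B_j(z_j')=q_j+p_{j-1},$$
$$A_j(z_j,w_j)=\tau f_j(w_j),\qquad B_j(z_j',w_j)=f_j(w_j).$$
In particular $Y_j=A_j(z_j)+B_j(z_j')\geq0$.
\end{lemma}

\begin{proof} The operator $ab\omega_j$ sends each of the four vectors $u_j$, $v_j$, $au_{j-1}$, $\tau bv_{j-1}$ to $\tau\varphi_{j-1}$. This proves the first assertion. By \eqref{f} and \eqref{rep},
$$A_j(u_j,\tau bv_{j-1})=\tau\bar\tau f_j(bv_{j-1})=-q_{j-1},$$
$$B_j(v_j,au_{j-1})=-\tau f_{j-1}(u_{j-1})=-p_{j-1}.$$
Together with \eqref{shift} this gives
$$A_j(z_j)=p_j+2q_{j-1}-q_{j-1},\qquad B_j(z_j')=q_j+2p_{j-1}-p_{j-1}.$$
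Finally, since $ab\omega_jw_j=0$, the vector $w_j$ is $A_j$-orthogonal to $bM_\bbC^{j-1}$ and $B_j$-orthogonal to $aM_\bbC^{j-1}$. So the last two formulas follow from \eqref{rep}.
\end{proof}

The norms of $w_j$ are controlled by the Hodge-Riemann relations one degree higher.

\begin{lemma}\label{w} For $0\leq j<k$ we have
$$A_j(w_j)\leq p_j+q_{j+1},\qquad B_j(w_j)\leq q_j+p_{j+1}.$$
\end{lemma}

\begin{proof} The operator $b^2\omega_{j+1}$ sends both $v_{j+1}$ and $av_j$ to $\varphi_j$. Also $B_{j+1}(v_{j+1},av_j)=-\tau q_j$ by \eqref{f} and \eqref{rep}. So \eqref{pos} and \eqref{shift} give
$$0\leq B_{j+1}(v_{j+1}-av_j)=q_{j+1}+2q_j\re\tau-A_j(v_j).$$
Since $A_j(u_j,v_j)=\tau q_j$, we obtain
$$A_j(w_j)=p_j-2q_j\re\tau+A_j(v_j)\leq p_j+q_{j+1}.$$

Similarly, $a^2\omega_{j+1}$ sends both $u_{j+1}$ and $\tau bu_j$ to $\tau^2\varphi_j$, and $A_{j+1}(u_{j+1},\tau bu_j)=-\bar\tau p_j$. So
$$0\leq A_{j+1}(u_{j+1}-\tau bu_j)=p_{j+1}+2p_j\re\tau-B_j(u_j).$$
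Since $B_j(v_j,u_j)=\bar\tau p_j$, we obtain
$$B_j(w_j)=q_j-2p_j\re\tau+B_j(u_j)\leq q_j+p_{j+1}.$$
\end{proof}

\begin{lemma}\label{key} For $0\leq j<k$ we have
$$4\cos^2(\theta/2)\,X_j^2\leq Y_jY_{j+1}.$$
\end{lemma}

\begin{proof} Both $A_j$ and $B_j$ are positive definite on $\Ker(ab\omega_j)$, which contains $z_j,z_j',w_j$. By Lemma \ref{z} and the Cauchy-Schwarz inequality,
\begin{align*}
2|f_j(w_j)|&=|A_j(z_j,w_j)|+|B_j(z_j',w_j)|\\
&\leq\sqrt{A_j(z_j)A_j(w_j)}+\sqrt{B_j(z_j')B_j(w_j)}\\
&\leq\sqrt{A_j(z_j)+B_j(z_j')}\ \sqrt{A_j(w_j)+B_j(w_j)}.
\end{align*}
The first factor is $\sqrt{Y_j}$. The second is at most $\sqrt{Y_{j+1}}$ by Lemma \ref{w}. It remains to use \eqref{cos}.
\end{proof}

\subsection{End of the proof} The rest is a standard computation with chain sequences (compare \cite{W}). Put $\gamma=\theta/2$, so that $(k+2)\gamma<\pi$. For $0\leq j\leq k$ let
$$\lambda_j=\frac{\sin(j+2)\gamma}{2\cos\gamma\,\sin(j+1)\gamma},$$
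with the limit value $(j+2)/(2j+2)$ if $\gamma=0$. These numbers are positive; this is where the bound on $\theta$ is used. The identity $2\cos\gamma\sin m\gamma=\sin(m+1)\gamma+\sin(m-1)\gamma$ shows that
$$\lambda_0=1,\qquad\lambda_{j+1}=1-\frac1{4\lambda_j\cos^2\gamma}.$$
In particular $\lambda_j\leq1$.

Let $j_0\geq 0$ be the least index with $\varphi_{j_0}\neq0$. We claim that
$$Y_j>0\quad\text{and}\quad X_j\geq\lambda_jY_j\qquad\text{for }j_0\leq j\leq k.$$
We have $u_{j_0-1}=v_{j_0-1}=0$. Hence $z_{j_0}=u_{j_0}\neq0$ and $X_{j_0}=Y_{j_0}>0$. So the claim holds for $j_0$.

Assume that it holds for some $j<k$. Then $X_j>0$, and Lemma \ref{key} gives
$$4X_j^2\cos^2\gamma\leq Y_jY_{j+1}\leq X_jY_{j+1}/\lambda_j.$$
So $Y_{j+1}\geq 4\lambda_jX_j\cos^2\gamma>0$, and
$$X_{j+1}=Y_{j+1}-X_j\geq\Bigl(1-\frac1{4\lambda_j\cos^2\gamma}\Bigr)Y_{j+1}=\lambda_{j+1}Y_{j+1}.$$
The claim follows by induction. For $j=k$ it gives $X_k>0$, which proves Theorem \ref{HRM}. \qed

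\section{Proof of the Hard Lefschetz theorem}

We prove Theorem \ref{HLM} in three steps. Since $\dim M^k=\dim M^{n-k}$, only injectivity has to be checked.

\subsection{One complex factor}

\begin{prop}\label{one} Let $a,b\in\cK$, let $\omega$ be a product of $n-2k-1$ elements of $\cK$, and let $|\theta|<2\pi/(k+2)$. Then $(a+e^{i\theta}b)\omega$ is injective on $M^k_\bbC$.
\end{prop}

\begin{proof} By complex conjugation we may assume that $\theta\geq0$. Let $x$ be in the kernel and put $\varphi=b\omega x$. Then $(a+e^{i\theta}b)\varphi=0$, and in the notation of section 6 we have $a\omega x=\tau\varphi$. Thus $u_k=v_k=x$, and \eqref{cos} shows that $X_k=0$. By Theorem \ref{HRM}, $\varphi=0$. Hence $x=0$.
\end{proof}

\begin{remark}\label{HRsharp} This argument derives injectivity from the conclusion of Theorem \ref{HRM} for any $0\leq\theta<\pi$. Let $k\geq1$ and $n\geq2k+2$. Then Theorem \ref{sharp} a) and Lemma \ref{decomp} show that Theorem \ref{HR} fails for every $\theta$ strictly between $2\pi/(k+2)$ and $\pi$.
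\end{remark}

\subsection{Powers}

\begin{prop}\label{power} Let $1\leq s\leq n-2k$ and let $\omega$ be a product of $n-2k-s$ elements of $\cK$. Let $l=a+e^{i\theta}b$, where $a,b\in\cK$ and $|\theta|<2\pi/(k+s+1)$. Then $l^s\omega$ is injective on $M^k_\bbC$.
\end{prop}

\begin{proof} By Lemma \ref{ops} a) we may assume that $\omega=1$ and $n=2k+s$. By Lemma \ref{ops} b), $M'=M\otimes\bbR[\xi]/(\xi^s)$ is a Lefschetz module of degree $2k'+1$, where $k'=k+s-1$. Put $\mu=1+e^{i\theta}$. This number is nonzero since $|\theta|<\pi$. As $k'+2=k+s+1$, Proposition \ref{one} shows that
$$l+\mu\xi=(a+\xi)+e^{i\theta}(b+\xi)$$
is injective on the part of degree $k'$ of $M'_\bbC$.

Let $x\in M^k_\bbC$ and $l^sx=0$. The element
$$x'=\sum_{p=0}^{s-1}(l^px)(-\mu\xi)^{s-1-p}$$
has degree $k'$, and $(l+\mu\xi)x'=l^sx-x(-\mu\xi)^s=0$. So $x'=0$. Looking at the coefficient of $\xi^{s-1}$ we get $x=0$.
\end{proof}

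\subsection{Several complex factors} We use Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}: if $U\subset\bbR^r$ is open and connected, then every holomorphic function on $\bbR^r+iU$ extends holomorphically to $\bbR^r+i\widehat U$, where $\widehat U$ is the convex hull of $U$.

\begin{proof}[Proof of Theorem \ref{HLM}] Choose bases of $M^k$ and $M^{n-k}$. Consider the entire function
$$F(z_1,\dots,z_r)=\det\prod_{\nu=1}^r(a_\nu+e^{z_\nu}b_\nu)^{s_\nu}.$$
We have to show that $F(i\theta_1,\dots,i\theta_r)\neq0$.

Let $U'$ be the set of $y\in\bbR^r$ such that
$$\det\prod_{\nu=1}^r\bigl((1-t_\nu)a_\nu+t_\nu e^{iy_\nu}b_\nu\bigr)^{s_\nu}\neq0\qquad\text{for all }t\in[0,1]^r.$$
This set is open because the cube is compact. After rescaling the factors we see that $F$ has no zeros on $\bbR^r+iU'$.

Put $\delta_\nu=2\pi/(k+s_\nu+1)$. The set $U'$ contains the interval $|y_\nu|<\delta_\nu$ of the $\nu$-th coordinate axis. Indeed, at a point of this axis all factors except the $\nu$-th belong to $\cK$. So we can use Proposition \ref{power} if $0<t_\nu<1$, and Theorem \ref{mixed} a) if $t_\nu$ is $0$ or $1$.

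Let $U$ be the connected component of $0$ in $U'$. It contains these $r$ intervals, hence
$$\widehat U\supset\Bigl\{y\ \Big|\ \sum_\nu|y_\nu|/\delta_\nu<1\Bigr\}\ni(\theta_1,\dots,\theta_r).$$
By the tube theorem $1/F$ extends to a holomorphic function $G$ on $\bbR^r+i\widehat U$. By the identity theorem $FG=1$ on this tube. So $F$ has no zeros there, and the theorem is proved.
\end{proof}

\end{document}
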